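\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tC}{Cone}
\def\om{\omega}
\def\Om{\Omega}
\def\del{\partial}
\def\w{\wedge}
\def\R{\mathbb{R}}
\def\CE{\mathcal{E}}
\def\CH{\mathcal{H}}
\def\CI{\mathcal{I}}
\def\CM{\mathcal{M}}
\def\CS{\mathcal{S}}
\def\hD{\widehat{D}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf The Symplectic Morse Complex as a\\ Witten Instanton Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Clausen, Tang and Tseng proved that their cone Morse complex computes the symplectic cohomology of Tsai, Tseng and Yau (TTY). We lift this to an isomorphism of complexes. For every TTY complex, every Morse-Smale gradient and every Riemannian metric, an explicit integration map identifies the low-lying eigenforms of the Witten-deformed Laplacian with the cone Morse complex, and this map is asymptotically an isometry. The same holds for the mapping cone of any closed form. Previously the form had to be multiplied by a factor exponentially small in the deformation parameter $t$. We allow any factor up to a constant times $t$, and show that this order is optimal. We also obtain the asymptotics of all the small eigenvalues, with prefactors given by integrals of the symplectic structure over spaces of flow lines.
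\end{abstract}

\tableofcontents

\section{Introduction}

A Morse function $f$ on a closed manifold $M$ gives rise to two finite-dimensional cochain complexes. The Morse complex $(C^\bullet(M,f),\del)$ is spanned by the critical points, and its differential counts gradient flow lines. Witten's instanton complex \cite{Witten} is spanned by the low-lying eigenforms of the Laplacian of $e^{-tf}d\,e^{tf}$. The two share much more than their cohomology. For large $t$, integration over unstable manifolds identifies the complexes themselves, and it becomes an isometry in the limit once the critical points are suitably weighted \cite{HS,BZ}.

Our subject is the corresponding statement on a symplectic manifold $(M^{2n},\om)$. For $p=0,\ldots,n-1$, Tsai, Tseng and Yau \cite{TY,TTY} constructed an elliptic complex whose middle differential has order two. Its cohomology $F^pH(M,\om)$ is the primitive cohomology $PH(M)$ when $p=0$. Tanaka and Tseng \cite{TT} showed that this TTY complex is quasi-isomorphic to the cone of $\om^{p+1}$, and Clausen, Tang and Tseng \cite{CTT1,CTT2} found the Morse counterpart of the cone. We recall both cones for a general closed form.

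\begin{defn}
Let $M$ be a closed manifold of dimension $N$ and $\psi$ a closed $\ell$-form, $1\le\ell\le N$. Let $\theta$ be a symbol of degree $\ell-1$. The {\bf cone complex} is $\tC^k(\psi)=\Om^k(M)\oplus\theta\,\Om^{k-\ell+1}(M)$ with
\[
d_C(\eta+\theta\xi)=d\eta+\psi\w\xi+(-1)^{\ell-1}\theta\,d\xi\,.
\]
Let $(f,g')$ be a Morse-Smale pair and $\CM(r,q)$ the union of the flow lines from $r$ to $q$. The {\bf cone Morse complex} is $\tC^k(c(\psi))=C^k(M,f)\oplus\theta\,C^{k-\ell+1}(M,f)$ with
\[
\del_C(x+\theta y)=\del x+c(\psi)y+(-1)^{\ell-1}\theta\,\del y\,,\qquad
c(\psi)q=\sum_{\ind r=\ind q+\ell}\Big(\int_{\CM(r,q)}\psi\Big)\,r\,.
\]
\end{defn}

The map $c(\psi)$ goes back to \cite{AB,Viterbo}. Each critical point $q$ supplies two \emph{generators}, $q$ and $\theta q$, and we put $f(\theta q)=f(q)$. Let $m_k$ be the number of critical points of index $k$.

The main theorem of \cite{CTT1} states that $H(\tC(c(\om)))\cong PH(M)$. That paper also counts the small eigenvalues of the deformed Laplacian of $\tC(\om)$, using charts at the critical points that are at once Darboux, normal and Morse. For a given $f$ such charts need not exist, since the eigenvalues of $\om^{-1}\mathrm{Hess}\,f$ are symplectic invariants. In \cite{CTT2} the isomorphism of cohomologies is extended algebraically to all $\psi$, while the Witten deformation for general $\psi$ is left as a challenge in \cite{CTT1}. The best result on that problem is due to Zhuang \cite[Theorem 1.8]{Zhuang}. Assuming that the metric is Euclidean in Morse charts, he identifies $\tC(c(\psi))$ with the instanton complex of $\tC(s\psi)$ for $0<s<e^{-C_0t}$, and he describes the extra parameter $s$ as necessary. None of these works deforms the TTY complex itself. (The deformation in \cite{Machon} concerns the different, $d+d^\Lambda$, cohomology.) This leaves two questions:
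\begin{itemize}
\item[(1)] Is the cone Morse complex the instanton complex of the TTY complex, and of the cone complex with $\psi$ unscaled?
\item[(2)] How do the integrals of $\om$ over flow lines appear in the spectrum?
\end{itemize}

To treat both complexes together, let $(\CE,D)$ denote either $(\tC(\psi),d_C)$, the \emph{cone case}, or the $p$-th TTY complex, the \emph{TTY case}. In the latter, $\psi=\om^{p+1}$ and $\ell=2p+2$. Norms and adjoints are taken in an arbitrary Riemannian metric $g$, which need not be related to $g'$ or to $\om$.

\begin{defn}
Let $D_t=e^{-tf}D\,e^{tf}$ and $\Delta_t=D_t^*D_t+D_tD_t^*$, except that in the two middle degrees of the TTY case the summand of order two is squared. The {\bf instanton complex} $(F_t,D_t)$ is spanned by the eigenforms of $\Delta_t$ with eigenvalue in $[0,1]$.
\end{defn}

Let $|\cdot|_t$ be the Euclidean norm on $\tC(c(\psi))$ in which the generators are orthogonal and a generator $a\in\{q,\theta q\}$ has length
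\begin{equation}\label{weights}
w_a(t)=\kappa_a\,t^{\beta_a}e^{-tf(q)}\,.
\end{equation}
In the cone case, if $\mu_1,\ldots,\mu_N$ are the eigenvalues of the Hessian at $q$ with respect to $g$, then
\begin{equation}\label{conew}
\beta_a=\frac{\ind q}{2}-\frac N4\,,\qquad
\kappa_a=\pi^{-\beta_a}\prod_{\mu_l<0}|\mu_l|^{1/4}\prod_{\mu_l>0}\mu_l^{-1/4}\,.
\end{equation}
In the TTY case, we add $\frac12$ to this value of $\beta_a$ if $\deg a>n+p$, and we subtract $\frac12$ if $a=\theta q$. The constant $\kappa_a>0$ is then the norm of a harmonic form on $T_qM$, defined in Proposition \ref{local}. It depends only on $\om$, $g$ and the Hessian at $q$. Our main result answers the first question.

\begin{thm}\label{main}
In both cases, for every Morse-Smale pair $(f,g')$ and every metric $g$, there is $c>0$ such that the following hold for all large $t$.
\begin{itemize}
\item[(A)] In degree $k$, exactly $m_k+m_{k-\ell+1}$ eigenvalues of $\Delta_t$ lie in $[0,e^{-ct}]$. All others are at least $ct$.
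\item[(B)] Let $\CI$ be the integration map \eqref{Idef}. Then $\CI_t=\CI\,e^{tf}:(F_t,D_t)\to(\tC(c(\psi)),\del_C)$ is an isomorphism of cochain complexes.
\item[(C)] Uniformly for $u\in F_t$, we have $\ |\CI_tu|_t=\big(1+O(t^{-1/2})\big)\,\|u\|$.
\end{itemize}
\end{thm}

Passing to cohomology in (B) recovers the isomorphisms of \cite{CTT1,CTT2}. Part (C) leads to the answer to the second question. Fix a degree $k$ in which $D\neq0$, and let $\lambda^k_1(t)\le\lambda^k_2(t)\le\cdots$ be the positive eigenvalues of $D_t^*D_t$ on $\CE^k$. The spaces $H^k(\CE|_{\{f<y\}})$, $y\in\R$, form a persistence module under restriction. Let $L^k_1\ge L^k_2\ge\cdots$ be the lengths of its bounded bars, continued by zeros if there are finitely many.

\begin{thm}\label{eig}
In both cases, the following hold for every metric $g$.
\begin{itemize}
\item[(A)] For every smooth function $f$, Morse or not, and every $j$,
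\[
\lim_{t\to\infty}-\frac1{2t}\log\lambda_j^k(t)=L_j^k\,.
\]
\item[(B)] If $f$ is Morse and $L^k_j>0$, there are $A_j>0$ and $n_j\in\mathbb Z$ with
\[
\lambda^k_j(t)=A_j\,t^{n_j}e^{-2tL^k_j}\big(1+O(t^{-1/2})\big)\,.
\]
\end{itemize}
\end{thm}

The constants in (B) are computed from the matrix of $\del_C$ and the weights \eqref{weights}; see \eqref{EK} for the generic case. Finally, we determine how far the form may be rescaled.

\begin{thm}\label{range}
Given $\psi$, $(f,g')$ and $g$, there are $\epsilon,t_0>0$ such that the instanton complex of $\tC(s\psi)$ is isomorphic, by integration, to $\tC(c(\psi))$ whenever $t\ge t_0$ and $0<s\le\epsilon t$. If $\psi=\om^{p+1}$, there is also $C>0$ such that the two complexes have different dimensions whenever $t\ge t_0$ and $s\ge Ct$.
\end{thm}

The proofs rest on two observations. First, $\psi$ has a canonical primitive $\tau_q$ on each unstable manifold, and substituting $\tau_q$ for $\theta$ before integrating gives a chain map. Unlike the map in \cite{CTT2}, which involves a Green's operator, this map respects the sublevel sets of $f$. Second, the symbol sequence of the TTY complex is exact at all nonzero \emph{complex} covectors. This confines the low-lying eigenforms to the critical points, with no need to solve the local equations. We first isolate the eigenvalues below a small multiple of a power of $t$, and only afterwards deduce from the chain map that they are exponentially small. This order of argument is what removes the second parameter.

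The way we estimate integrals over unstable manifolds follows Bismut and Zhang \cite{BZ}. For the de Rham complex, the link between small eigenvalues and bar codes, including the use of stability, is due to Le Peutrec, Nier and Viterbo \cite{LNV1,LNV2}.

\section{Witten deformation of the TTY and cone complexes}

This section describes the low-lying eigenforms and makes no use of the gradient flow. The letters $c$ and $C$ denote positive constants, independent of $t$, which may change from line to line.

\subsection{The TTY complex and its symbol}

Let $\psi=\om^{p+1}$. The map $\psi\w$ on $\Om^j$ is injective for $j\le n-p-1$ and surjective for $j\ge n-p-1$. Its image in $\Om^k$ has the complement $F^p\Om^k$, spanned by the products of primitive forms with $1,\om,\ldots,\om^p$. Put
\[
\CE^k=F^p\Om^k\quad(k\le n+p)\,,\qquad
\CE^k=\{\xi\in\Om^{k-\ell+1}:\psi\w\xi=0\}\quad(k>n+p)\,.
\]
For $\alpha\in\CE^k$ with $k\le n+p$, there is a unique decomposition $d\alpha=d_+\alpha+\psi\w B\alpha$ with $d_+\alpha\in F^p\Om^{k+1}$. The differential is
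\[
D_k=d_+\quad(k<n+p)\,,\qquad D_{n+p}=dB\,,\qquad D_k=-d\quad(k>n+p)\,.
\]
Up to signs this is the complex of \cite{TTY}, with its second half transported by the Lefschetz isomorphism. Any other choice of fiber metrics on $\CE$ is also allowed below, and only changes the constants $\kappa_a$.

Following \cite{TT}, define $G:\CE\to\tC(\psi)$ by $G\alpha=\alpha-\theta B\alpha$ for $k\le n+p$ and $G\xi=\theta\xi$ for $k>n+p$. In the cone case, let $G$ be the identity. We need the result of \cite{TT} for several spaces of coefficients.

\begin{lemma}\label{TT}
$G$ is a quasi-isomorphism. This holds over any open subset of $M$. It also holds on a symplectic vector space, for forms with coefficients in any linear space of functions closed under differentiation.
\end{lemma}

\begin{proof}
For $k\le n+p$ we have $d_CG\alpha=d_+\alpha+\theta\,dB\alpha$ and $d\,d_+\alpha=-\psi\w dB\alpha$. If $k<n+p$, the second identity gives $Bd_+\alpha=-dB\alpha$. If $k=n+p$, then $d_+\alpha=0$, and it gives $dB\alpha\in\CE^{k+1}$. Hence $d_CG=GD$, the case $k>n+p$ being clear.

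Let $W$ be the space of sections of a graded complement of $\ker(\psi\w)$, taken constant on a vector space. Since $d_C(\theta w)=\psi\w w-\theta\,dw$, comparing first the $\eta$ components and then the $\xi$ components gives
\begin{equation}\label{split}
\tC(\psi)=G\CE\oplus\theta W\oplus d_C(\theta W)\,.
\end{equation}
The last two summands form an acyclic subcomplex, and $G$ is injective.
\end{proof}

Let $\nu_k$ be the order of $D_k$. Thus $\nu_{n+p}=2$ in the TTY case, and $\nu_k=1$ otherwise. Write $\sigma_k(x,\del)$ for the part of $D_k$ of order $\nu_k$.

\begin{lemma}\label{symbol}
The sequence of maps $\sigma_k(x,z)$ is exact for every nonzero $z\in T_x^*M\otimes\mathbb C$.
\end{lemma}

\begin{proof}
The Koszul complex of $z\w$ is exact, and in the cone case the sequence is a sum of two copies of it. In the TTY case the sequence is the TTY complex of $(T_xM,\om_x)$ with coefficients in $\mathbb C\,e^{\langle z,y\rangle}$. By Lemma \ref{TT}, it has the cohomology of the cone of a map between two Koszul complexes, which is zero.
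\end{proof}

Set $h=t^{-1/2}$ and $\hD_k=h^{\nu_k}e^{-tf}D_k\,e^{tf}$. We work with the fourth-order operator
\begin{equation}\label{box}
\square_t=(\hD_k^*\hD_k)^{2/\nu_k}+(\hD_{k-1}\hD_{k-1}^*)^{2/\nu_{k-1}}\qquad\text{on }\CE^k\,,
\end{equation}
which commutes with $\hD$ and $\hD^*$. For real covectors $Z$ and $\Xi$, let $P(x,Z,\Xi)$ be the matrix obtained from \eqref{box} on replacing each $\hD_k$ by $\sigma_k(x,Z+\sqrt{-1}\,\Xi)$. By Lemma \ref{symbol} and homogeneity,
\begin{equation}\label{Ppos}
P(x,Z,\Xi)\ \ge\ c\,(|Z|+|\Xi|)^4\,.
\end{equation}

\subsection{Harmonic forms of the local model}

Let $q$ be a critical point of index $i$. Choose orthonormal coordinates on $V=T_qM$ in which the quadratic part of $f$ is $Q=\frac12\sum\mu_ly_l^2$, with $\mu_1,\ldots,\mu_i<0$. Let $D^q_k=e^{-Q}\sigma_k(q,\del_y)\,e^{Q}$, acting on sections with coefficients in the Schwartz space $\CS$. Form $\square^q$ from $D^q$ as in \eqref{box}.

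The operator $\square^q$ has polynomial coefficients, and the part of its symbol of top total degree in $(y,\Xi)$ is $P(q,dQ(y),\Xi)$. By \eqref{Ppos} it is globally elliptic in the sense of \cite[Chapter IV]{Shubin}. Hence it has discrete spectrum and Schwartz eigenforms, and every Schwartz section is the sum of an element of $\CH_q=\ker\square^q$ and the image of a Schwartz section. It follows that $\CH_q$ represents the cohomology of $D^q$ on Schwartz sections.

Let $V_-\subset V$ be an oriented subspace of dimension $i$ on which $Q$ is negative definite. In the TTY case, let $\tau_0$ be a primitive of $\psi_q|_{V_-}$ with linear coefficients. In the cone case, let $\tau_0=0$. Write $G(e^Qu)=\eta+\theta\xi$, using the map $G$ of $V$, and define
\begin{equation}\label{Iq}
\CI^qu=\Big(\int_{V_-}\eta+\tau_0\w\xi\Big)\,q+\Big(\int_{V_-}\xi\Big)\,\theta q\,.
\end{equation}
Here and below, a form of the wrong degree integrates to zero.

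\begin{prop}\label{local}
The map $\CI^q:\CH_q\to\R q\oplus\R\theta q$ is a graded isomorphism, and the preimages $u_q,u_{\theta q}$ of the generators are orthogonal. Their norms $\kappa_a=\|u_a\|$ do not depend on $V_-$ or $\tau_0$. In the cone case they are given by \eqref{conew}.
\end{prop}

\begin{proof}
By Witten's oscillator computation \cite{Witten}, the de Rham complex with coefficients in $e^Q\CS$ has one-dimensional cohomology. It is spanned by $e^Q\zeta$, where
\[
\zeta=e^{-\sum|\mu_l|y_l^2/2}\,dy_1\w\cdots\w dy_i\,.
\]
The form $e^Q\zeta$ involves only $y_1,\ldots,y_i$, and these are coordinates on $V_-$. Therefore
\begin{equation}\label{gauss}
\int_{V_-}e^Q\zeta=\pm\prod_{l\le i}(\pi/|\mu_l|)^{1/2}\neq0\,.
\end{equation}
Consider the cone, with coefficients in $e^Q\CS$, of the constant form $\psi_q$ in the TTY case and of the zero form in the cone case. By Stokes' theorem, the right side of \eqref{Iq} is a chain map from this cone to $\R q\oplus\R\theta q$ with zero differential. By \eqref{gauss}, it induces quasi-isomorphisms from the subcomplex $\xi=0$ to $\R q$ and from the quotient to $\R\theta q$. So it is a quasi-isomorphism, and Lemma \ref{TT} gives the first claim.

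In the TTY case, $u_q$ and $u_{\theta q}$ have different degrees, and \eqref{gauss} fixes their classes up to sign. In the cone case they are multiples of $\zeta$ and $\theta\zeta$. Then \eqref{conew} follows from \eqref{gauss} and $\|\zeta\|=\prod_l(\pi/|\mu_l|)^{1/4}$.
\end{proof}

\subsection{A uniform estimate for the deformed Laplacian}

Put $Z=h^{-1}df$, so that $h\,e^{-tf}\del_l\,e^{tf}=h\del_l+Z_l$, and define
\[
\|u\|_j^2=\sum_{j_1+j_2\le j}\big\|\,|Z|^{j_1}(h\nabla)^{j_2}u\big\|^2\,.
\]
Say that a family of operators has \emph{weight} $m$ if it is locally a sum of terms $A\,Z^\alpha(h\del)^{\alpha'}$ with $|\alpha|+|\alpha'|\le m$ and with $A$ bounded in $C^\infty$ as $h\to0$. Since $[h\del_l,Z_{l'}]=\del_l\del_{l'}f$, weights add under composition and are preserved by adjoints. An operator of weight $m$ is uniformly bounded from $\|\cdot\|_{j+m}$ to $\|\cdot\|_j$. The operator $\hD_k$ has weight $\nu_k$, and locally $\square_t$ equals $P(x,Z,-\sqrt{-1}\,h\del)$ up to terms of weight three.

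\begin{lemma}\label{apriori}
For each $j$ and all large $t$, we have $\|u\|_{j+4}\le C_j\big(\|\square_tu\|_j+\|u\|\big)$.
\end{lemma}

\begin{proof}
Suppose first that $u$ is supported in a coordinate ball of radius $h$ about $x_0$, and let $Z_0=Z(x_0)$. On this ball, $Z-Z_0$ and all its $h\del$-derivatives are uniformly bounded. So $\|u\|_j$ is uniformly equivalent to the $L^2$ norm of $(1+|Z_0|+|\Xi|)^j\hat u(\Xi)$, where $\hat u$ is the unitary Fourier transform at scale $h$. The operator $P_0=P(x_0,Z_0,-\sqrt{-1}\,h\del)$ has constant coefficients, and \eqref{Ppos} gives
\[
\|u\|_{j+4}\le C\big(\|P_0u\|_j+\|u\|_j\big)\,.
\]
Moreover $\|(\square_t-P_0)u\|_j\le Ch\|u\|_{j+4}+C\|u\|_{j+3}$. Hence, for small $h$,
\begin{equation}\label{step}
\|u\|_{j+4}\le C\big(\|\square_tu\|_j+\|u\|_{j+3}\big)\,.
\end{equation}
The Fourier description also gives $\|u\|_{j+3}\le\epsilon\|u\|_{j+4}+C_\epsilon\|u\|$ for every $\epsilon>0$.

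For general $u$, take a partition of unity $\{\chi\}$ subordinate to such balls, with bounded overlap and bounded $h\del$-derivatives. Then $\|u\|_j^2$ is uniformly equivalent to $\sum\|\chi u\|_j^2$, and $\sum\|[\square_t,\chi]u\|_j^2\le C\|u\|_{j+3}^2$. So \eqref{step} and the interpolation inequality hold for all $u$, and together they prove the lemma.
\end{proof}

\subsection{Approximating the low-lying eigenforms}

Choose disjoint charts at the critical points, each identifying a neighborhood of $q$ with a ball in $T_qM$ and having the identity as differential at $q$. Trivialize the bundles by orthonormal frames, and let $\chi$ be a cutoff equal to one near $q$. For a Schwartz section $u$ on $T_qM$, put
\[
J_tu(x)=h^{-N/2}\chi(x)\,u(x/h)\,.
\]
In the variable $y=x/h$ we have $Z=dQ(y)+O(h|y|^2)$. Smooth coefficients differ from their values at $q$ by $O(h|y|)$, and the lower-order terms of $D$ acquire a factor of $h$. The same expansions may be differentiated. So for fixed Schwartz sections $u,v$ and each $j$,
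\begin{equation}\label{quasi}
\langle J_tu,J_tv\rangle=\langle u,v\rangle+O(h)\,,\qquad \|\hD J_tu-J_tD^qu\|_j=O(h)\,,
\end{equation}
and likewise for $\hD^*$ and $\square_t$.

Let $\CH=\bigoplus_q\CH_q$. Fix $\delta\in(0,1)$ below all positive eigenvalues of all the $\square^q$, and let $\Pi_t$ be the spectral projection of $\square_t$ for $[0,\delta]$.

\begin{prop}\label{approx}
For large $t$, the forms $\Pi_tJ_tu_a$, with $a$ running over the generators, are a basis of $\im\Pi_t$. For each $j$, we have $\|\Pi_tJ_tu_a-J_tu_a\|_j=O(h)$.
\end{prop}

\begin{proof}
Let $v=(1-\Pi_t)J_tu_a$. By \eqref{quasi}, for each $m\ge0$,
\[
\|\square_t^mv\|\le\delta^{-1}\|\square_t^{m+1}J_tu_a\|\le C\|\square_tJ_tu_a\|_{4m}=O(h)\,.
\]
Iterating Lemma \ref{apriori} gives $\|v\|_j=O(h)$. In particular, the forms $\Pi_tJ_tu_a$ are linearly independent.

Suppose that along a sequence $t\to\infty$ there were $\dim\CH+1$ orthonormal eigenforms with eigenvalues in $[0,\delta]$. By Lemma \ref{apriori} they are bounded in every norm $\|\cdot\|_j$. After passing to a subsequence, the eigenvalues converge, and the rescalings $h^{N/2}u(hy)$ at each critical point converge in $C^\infty_{\rm loc}$ to Schwartz sections. Since $|Z|\ge c\,h^{-1}\mathrm{dist}(\cdot,Crit(f))$, the squared norm of $u$ outside the balls of radius $Rh$ about the critical points is $O(R^{-2})$. The limits are therefore orthonormal. They are eigenforms of $\bigoplus_q\square^q$ with eigenvalues at most $\delta$, so they lie in $\CH$. This is a contradiction.
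\end{proof}

We will also need a rough upper bound for the remaining eigenvalues.

\begin{lemma}\label{upper}
If $D_k\ne0$, then $\lambda_j^k(t)\le C_j\,t^{\nu_k}$ for each $j$ and all large $t$.
\end{lemma}

\begin{proof}
In both cases, $D_k\neq0$ implies $\sigma_k(q,\cdot)\ne0$. (In Darboux coordinates the TTY operators equal their principal parts.) So $(D^q_k)^*$ has infinite rank, and it is injective on some $j$-dimensional space of Schwartz sections $v$. By \eqref{quasi}, the forms $u=\hD_k^*J_tv$ make up a $j$-dimensional space, orthogonal to $\ker\hD_k$, on which $\|\hD_ku\|\le C\|u\|$. The min-max principle gives the claim.
\end{proof}

\section{Relation between the instanton complex and the cone Morse complex}

\subsection{The integration map}

Let $X$ be the negative gradient of $f$ for $g'$, with flow $\phi_s$, unstable manifolds $U_q$ and stable manifolds $S_q$. Orient each $U_q$, and write $\widetilde\CM(r,q)=\CM(r,q)/\R$. On $U_q$, define
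\[
\tau_q=\int_{-\infty}^0\phi_s^*(\iota_X\psi)\,ds\,.
\]
This is the usual homotopy operator of a flow, as in \cite{HL}. The integral converges in $C^\infty_{\rm loc}(U_q)$. The form $\tau_q$ vanishes at $q$, and $d\tau_q=\psi|_{U_q}$ by Cartan's formula. For $u\in\CE$ with $Gu=\eta+\theta\xi$, we set
\begin{equation}\label{Idef}
\CI u=\sum_q\Big(\int_{U_q}\eta+\tau_q\w\xi\Big)\,q+\sum_q\Big(\int_{U_q}\xi\Big)\,\theta q\,.
\end{equation}

To justify this formula we must control $\tau_q$ at infinity. Since $X$ is not assumed to have a normal form, we use Shilnikov's boundary value problem, as is done for unstable manifolds in \cite{Minervini,CP}; see also \cite{AB}. For a critical point $q$, let
\[
\Gamma_q=\{(1/T,z,\phi_Tz):T>0,\ z\in M\}\ \cup\ \big(\{0\}\times S_q\times U_q\big)\ \subset\ [0,\infty)\times M\times M\,.
\]
Call the first coordinate $\rho$. Where $\rho>0$, let $\varpi=\int_0^T\phi_s^*(\iota_X\psi)\,ds$. This form is the fiber integral of $\psi$ over the flow segments, so it is additive under concatenation.

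\begin{lemma}\label{passage}
Near each point with $\rho=0$, the set $\Gamma_q$ is a smooth submanifold with boundary, and $\rho$ is a boundary defining function. The form $\varpi$ extends smoothly, and its restriction to the boundary $S_q\times U_q$ is $\int_0^\infty\phi_s^*(\iota_X\psi)|_{S_q}\,ds+\tau_q$.
\end{lemma}

\begin{proof}
After flowing the two ends for fixed times, we may assume that both are very close to $q$. Then $f$ varies very little along the segment, so the segment stays in a small chart at $q$. Choose coordinates $(x,y)$ there with $S_q=\{y=0\}$ and $U_q=\{x=0\}$, and write $X=X_{\rm lin}+Y$ with $Y$ vanishing to second order.

Given small $x,y$ and large $T$, we look for a flow line $\gamma$ on $[0,T]$ whose first component at time $0$ is $x$ and whose second component at time $T$ is $y$. The path
\[
\gamma_0(s)=\phi_s(x,0)+\phi_{s-T}(0,y)
\]
satisfies these conditions. Its two summands are $O(e^{-cs})$ and $O(e^{-c(T-s)})$, with all derivatives. The expression $X(z+z')-X(z)-X(z')$ vanishes when $z=0$ and when $z'=0$. So the error $E=X(\gamma_0)-\dot\gamma_0$ is $O(e^{-cT})$, with all derivatives in $(s,T,x,y)$.

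The linear equation $\dot z-X_{\rm lin}z=v$, with zero boundary data of the same kind, has a solution operator $\mathcal G_T$ on $C^0[0,T]$. By hyperbolicity it is bounded uniformly in $T$. The equation for $z=\gamma-\gamma_0$ is
\[
z=\mathcal G_T\big(Y(\gamma_0+z)-Y(\gamma_0)+E\big)\,.
\]
The right side is a contraction on a small ball independent of $T$. So there is a unique small solution, and it is $O(e^{-cT})$. After rescaling $[0,T]$ to $[0,1]$, the parameter derivatives of $\mathcal G_T$ and $\gamma_0$ grow at most polynomially in $T$. Differentiating the equation then shows inductively that all parameter derivatives of $z$ are $O(e^{-cT})$, for a smaller $c$. The flow equation gives the same for the derivatives in $s$.

A function with such decay extends smoothly by zero in the variable $\rho=1/T$. Since $\gamma(0)=(x,O(e^{-cT}))$ and $\gamma(T)=(O(e^{-cT}),y)$, the set $\Gamma_q$ is a smooth graph over $(\rho,x,y)$. Finally, up to errors with the same decay, $\gamma(s)$ equals $\phi_s(x,0)$ on $[0,T/2]$ and $\phi_{s-T}(0,y)$ on $[T/2,T]$. The shift by $T$ produces no $dT$ term, because $\iota_X\iota_X\psi=0$. So $\varpi$ equals the stated sum up to such an error.
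\end{proof}

Let $\overline U_r$ be the space of possibly broken flow lines that start at $r$ and have a free endpoint in $M$. It is compact in the usual topology; see for instance \cite{Wehrheim}.

\begin{prop}\label{corners}
$\overline U_r$ is a smooth manifold with corners, with interior $U_r$, to which the endpoint map and $\tau_r$ extend smoothly. Its strata of codimension one are the products $\widetilde\CM(r,q)\times U_q$, and on these
\begin{equation}\label{face}
\tau_r=\varpi_{rq}+\tau_q\,,\qquad \varpi_{rq}=\int_{-\infty}^\infty\phi_s^*(\iota_X\psi)\,ds\in\Om^{\ell-1}(\widetilde\CM(r,q))\,.
\end{equation}
\end{prop}

\begin{proof}
Consider a flow line broken at $q_1,\ldots,q_m$, and put $q_0=r$. For $l\le m$, choose a piece $\Sigma_l$ of a regular level set crossing the part from $q_{l-1}$ to $q_l$. A nearby flow line is described by its crossing points $z_l\in\Sigma_l$, its endpoint $z_{m+1}$, and the inverse travel times $\rho_l$ from $z_l$ to $z_{l+1}$. These are subject to
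\[
z_1\in U_r\,,\qquad(\rho_l,z_l,z_{l+1})\in\Gamma_{q_l}\quad(l=1,\ldots,m)\,.
\]
When all $\rho_l$ vanish, the conditions become $z_l\in U_{q_{l-1}}\cap S_{q_l}\cap\Sigma_l$ and $z_{m+1}\in U_{q_m}$. They are transverse by the Morse-Smale condition. By Lemma \ref{passage} and the implicit function theorem, the solutions form a manifold with corners with defining functions $\rho_l$.

Where two such charts overlap, their crossing points are related by the flow over finite times that vary smoothly. A defining function is thus replaced by $\rho/(1+b\rho)$ with $b$ smooth, so the charts are compatible. In each chart, $\tau_r$ is the sum of its pullback by $z_1$ and the forms $\varpi$ of the $\Gamma_{q_l}$. Lemma \ref{passage} now gives smoothness and \eqref{face}.
\end{proof}

In particular, the integrals in \eqref{Idef} converge. Orient $\widetilde\CM(r,q)$ so that $\widetilde\CM(r,q)\times U_q$ has the boundary orientation, and orient $\CM(r,q)\cong\R\times\widetilde\CM(r,q)$ with the flow direction first. This fixes the signs of $c(\psi)$ and of the coefficients $n(r,q)$ of $\del$. By Fubini's theorem, $\int_{\widetilde\CM(r,q)}\varpi_{rq}=\int_{\CM(r,q)}\psi$. The convergence is absolute, since the proof of Lemma \ref{passage} also bounds $\int_0^T|\gamma(s)^*\iota_X\psi|\,ds$ in the coordinates $(\rho,x,y)$.

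\begin{prop}\label{chain}
$\CI$ is a chain map. For each $y\in\R$, it induces a quasi-isomorphism from $\CE|_{\{f<y\}}$ to the quotient of $\tC(c(\psi))$ by the generators with $f\ge y$. These maps commute with restriction.
\end{prop}

\begin{proof}
By Lemma \ref{TT} it suffices to treat the cone case. The coefficient of $r$ in $\CI d_C(\eta+\theta\xi)$ is $\int_{U_r}d(\eta+\tau_r\w\xi)$. By Stokes' theorem and \eqref{face}, it equals
\[
\sum_q\int_{\widetilde\CM(r,q)\times U_q}\big(\eta+\tau_q\w\xi+\varpi_{rq}\w\xi\big)\,.
\]
Here $\eta$, $\xi$ and $\tau_q$ are pulled back from $U_q$. So the sum is
\[
\sum_{\ind q=\ind r-1}n(r,q)\int_{U_q}(\eta+\tau_q\w\xi)+\sum_{\ind q=\ind r-\ell}\ \int_{\CM(r,q)}\psi\,\int_{U_q}\xi\,,
\]
which is the coefficient of $r$ in $\del_C\CI(\eta+\theta\xi)$. Stokes' theorem for $\xi$ gives the same for the coefficient of $\theta r$.

Since $f\le f(q)$ on $\overline U_q$, the map is defined on each sublevel set. On the subcomplex $\xi=0$ and on the quotient by it, the map is ordinary integration over unstable manifolds. That is a quasi-isomorphism by the classical induction over critical levels: passing a level attaches the unstable discs, and integration over them computes the relative cohomology. The five lemma completes the proof.
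\end{proof}

\subsection{Isomorphism between $F_t$ and $\tC(c(\psi))$}

In Proposition \ref{local}, we now take $V_-=T_qU_q$, and in the TTY case we take $\tau_0$ to be the linear part of $\tau_q$. Let $\varphi_a(u)$ be $t^{\beta_a}e^{-tf(a)}$ times the coefficient of $a$ in $\CI_tu$. Then
\begin{equation}\label{normphi}
|\CI_tu|_t^2=\sum_a\kappa_a^2\,\varphi_a(u)^2\,.
\end{equation}

\begin{lemma}\label{phi}
For all $u\in\CE$ and all generators $a,a'$,
\[
|\varphi_a(u)|\le C\|u\|_{N+1}\,,\qquad \varphi_a(J_tu_{a'})=\delta_{aa'}+O(h)\,.
\]
\end{lemma}

\begin{proof}
Write $e^{-tf}G\,e^{tf}u=\hat\eta+h^{-1}\theta\hat\xi$ in degrees at most $n+p$ of the TTY case, and $e^{-tf}G\,e^{tf}u=\hat\eta+\theta\hat\xi$ otherwise. The map $u\mapsto(\hat\eta,\hat\xi)$ has weight one. The Sobolev inequality on balls of radius $h$ gives
\[
\sup\big(|\hat\eta|+|\hat\xi|\big)\le Ch^{-N/2}\|u\|_{N+1}\,.
\]
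Put $\hat\tau=h^{-1}\tau_q$ in the TTY case and $\hat\tau=\tau_q$ in the cone case, and let $i=\ind q$. Recall that $\hat\eta=0$ in the upper half of the TTY complex. The exponents $\beta_a$ were chosen so that, in all cases,
\[
\varphi_q(u)=h^{\frac N2-i}\int_{U_q}e^{t(f-f(q))}\big(\hat\eta+\hat\tau\w\hat\xi\big)\,,\qquad
\varphi_{\theta q}(u)=h^{\frac N2-i}\int_{U_q}e^{t(f-f(q))}\,\hat\xi\,.
\]
Outside a small disc about $q$ in $\overline U_q$ we have $f\le f(q)-c$. By Proposition \ref{corners}, this region contributes $O(e^{-ct})\|u\|_{N+1}$. On the disc, $f-f(q)\le-c|x|^2$ and $|\hat\tau|\le C|x|/h$. As $\int_{\R^i}e^{-c|x|^2/h^2}(1+|x|/h)\,dx=O(h^i)$, the first claim follows.

Now let $u=J_tu_{a'}$. If $a'$ belongs to another critical point, the disc contributes nothing. Otherwise put $x=hy$. The disc is a graph over $V_-$ of height $O(h|y|^2)$, and on it $t(f-f(q))=Q(y)+O(h|y|^3)$. The coefficients of $\hat\tau$ differ from those of $\tau_0$ by $O(h(1+|y|^2))$. The coefficients of $h^{N/2}(\hat\eta+\theta\hat\xi)$ differ from those of $e^{-Q}G(e^Qu_{a'})$ by $O(h)$. With the Gaussian bound above, the two integrals are therefore the coefficients of $\CI^qu_{a'}=a'$, up to $O(h)$.
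\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{approx} and \eqref{quasi}, the basis $v_a=\Pi_tJ_tu_a$ of $\im\Pi_t$ has Gram matrix $\kappa_a^2\delta_{aa'}+O(h)$. By Proposition \ref{approx} and Lemma \ref{phi}, $\varphi_a(v_{a'})=\delta_{aa'}+O(h)$. The space $\im\Pi_t$ is invariant under $D_t$ and $D_t^*$, and $\CI_tD_t=\del_C\CI_t$. In view of \eqref{normphi}, parts (B) and (C) hold with $\im\Pi_t$ in place of $F_t$.

Every generator that occurs in $\del_Ca$ has a strictly larger value of $f$ than $a$. By \eqref{weights},
\begin{equation}\label{small}
|\del_Cx|_t\le e^{-ct}|x|_t
\end{equation}
for large $t$. Hence $D_t$, $D_t^*$ and $\Delta_t$ are exponentially small on $\im\Pi_t$.

By the Hodge decomposition, the orthogonal complement of $\im\Pi_t$ is spanned by exact and coexact eigenforms of $\square_t$ with eigenvalue greater than $\delta$. These are eigenforms of $\hD\hD^*$ or $\hD^*\hD$ with eigenvalue greater than $\delta$. So $\Delta_t\ge\delta t$ on the complement for large $t$. This proves (A), and it shows that $F_t=\im\Pi_t$.
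\end{proof}

\subsection{Small eigenvalues and cone Morse inequalities}

\begin{proof}[Proof of Theorem \ref{eig}]
Let $f$ be Morse, and choose a Morse-Smale metric $g'$. By Theorem \ref{main} and the min-max principle, the small $\lambda^k_j(t)$ are the squares of the nonzero singular values of $\del_C$ in degree $k$ for the norm $|\cdot|_t$, up to factors $1+O(h)$.

The product of the $m$ largest singular values is the norm of the $m$-th exterior power of $\del_C$. In the orthonormal basis built from the $a/w_a$, each entry of this power is a constant times $t^{l/2}e^{-tL}$, for some $l\in\mathbb Z$ and $L\in\R$. If $m$ is at most the rank, dividing by the dominant monomial leaves a nonzero constant matrix plus $O(h)$. Taking quotients for consecutive $m$ gives asymptotics of the form claimed in (B).

It remains to identify the rates. Order the generators so that $a\prec a'$ implies $w_{a'}=O(w_a)$, and hence $f(a)\le f(a')$. Gaussian elimination gives Barannikov's normal form \cite{Bar}. This is a homogeneous basis $\tilde a=a+(\text{later generators})$, together with disjoint pairs $(a_j,a_j')$, such that
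\[
\del_C\tilde a_j=\mathfrak b_j\,\tilde a_j'\,,\qquad\mathfrak b_j\ne0\,,
\]
and all other $\tilde a$ are closed. By Proposition \ref{chain}, the bounded bars in degree $k$ are the intervals $(f(a_j),f(a'_j)]$ with $\deg a_j=k$. The map $a\mapsto\tilde a$ and its inverse are uniformly bounded for $|\cdot|_t$. So the singular values agree with the numbers $|\mathfrak b_j|\,w_{a_j'}/w_{a_j}$ up to bounded factors. This proves (B). For Morse $f$, part (A) follows from (B) if $L_j^k>0$, and from Theorem \ref{main}(A) and Lemma \ref{upper} if $L^k_j=0$.

For general $f$ we use the min-max principle in Dodziuk's form \cite{Dod}:
\begin{equation}\label{minmax}
\lambda^k_j(t)=\inf_{Y}\ \sup_{0\ne u\in Y}\ \frac{\|e^{-tf}Du\|^2}{\inf_{Dv=0}\|e^{-tf}(u+v)\|^2}\,,
\end{equation}
where $Y$ runs over the $j$-dimensional subspaces of $\CE^k$ on which $D$ is injective. It holds because the denominator is the squared norm of the coexact part of $e^{-tf}u$. Let $\tilde f$ be a Morse function with $\sup|f-\tilde f|\le\epsilon$. By \eqref{minmax}, replacing $f$ by $\tilde f$ changes $\frac1{2t}\log\lambda^k_j$ by at most $2\epsilon$.

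The restriction from $\{f<y'\}$ to $\{f<y\}$, for $y<y'$, factors through a sublevel set of a Morse function, so it has finite rank in cohomology. Modules with this property have persistence diagrams, and an $\epsilon$-interleaving changes the diagram by at most $\epsilon$ in the bottleneck distance \cite{CSGO}. So replacing $f$ by $\tilde f$ also changes $L^k_j$ by at most $2\epsilon$. Letting $\epsilon\to0$ proves (A).
\end{proof}

Suppose that $f$ separates the generators of degree $k$, and also those of degree $k+1$. Then the map $a\mapsto\tilde a$ is $1+O(e^{-ct})$ in these degrees. The small positive eigenvalues are therefore, in some order,
\begin{equation}\label{EK}
\Big(\mathfrak b_j\,\frac{w_{a_j'}(t)}{w_{a_j}(t)}\Big)^2\big(1+O(t^{-1/2})\big)\,,\qquad\deg a_j=k\,.
\end{equation}

\begin{rmk}
Let $b_k^\psi=\dim H^k(\CE)$, let $v_k$ be the rank of $c(\psi)$ on $C^k(M,f)$, and let $R_k$ be the rank of $\del_C$ in degree $k$. Then $b^\psi_k=m_k+m_{k-\ell+1}-R_k-R_{k-1}$, and $R_k\ge v_{k-\ell+1}$ because $c(\psi)$ is a block of $\del_C$. As noted in \cite{Zhuang}, this yields the cone Morse inequalities of \cite{CTT1,CTT2}. The proof above identifies $R_k$ with the number of bounded bars, and with the number of small positive eigenvalues, in degree $k$. Unlike $v_k$, it does not depend on $g'$.
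\end{rmk}

\subsection{The range of the second parameter}

\begin{proof}[Proof of Theorem \ref{range}]
Let $d^s$ be the deformed differential of $\tC(s\psi)$. Let $\Delta^s$ be its Laplacian, $F^s$ its instanton complex and $\Pi^s$ the projection onto $F^s$. The map $A_s(\eta+\theta\xi)=\eta+s\,\theta\xi$ satisfies $A_sd^s=d^1A_s$. We claim that $\CI_tA_s:F^s\to\tC(c(\psi))$ is an isomorphism.

For $0\le s\le1$, the forms $s\psi$ are bounded in $C^\infty$, and the local models do not depend on $s$. So the proof of Theorem \ref{main} for $s\psi$ is uniform in $s$. The integration map of $s\psi$ is $A_s^{-1}\CI A_s$, where $A_s$ acts on the Morse side by the same formula. This proves the claim for $0<s\le1$. Now let $1\le s\le\epsilon t$.

\medskip\noindent{\bf Step 1: the dimension of $F^s$.}
By \eqref{minmax}, the numbers $\lambda^k_j$ for $d^s$ are at most $s^2$ times those for $d^1$, and the two complexes have the same cohomology. So $\Delta^s$ has at least $m_k+m_{k-\ell+1}$ exponentially small eigenvalues in degree $k$.

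For $i=0,1$, let $K_i=(d^i)^*(\Delta^i)^{-1}(1-\Pi^i)$. Then $d^iK_i+K_id^i=1-\Pi^i$ and $\|K_i\|\le Ct^{-1/2}$. The operator $E=d^s-d^0$ has norm $O(s)$ and anticommutes with $d^0$. It is strictly triangular, while $d^0$, $K_0$ and $\Pi^0$ are diagonal, so any product of these operators that contains $E$ twice vanishes. Expanding gives
\[
d^sK+Kd^s=1-R\,,\qquad K=K_0-K_0EK_0\,,\quad R=(1-K_0E)\,\Pi^0\,(1-EK_0)\,.
\]
We have $\|K\|\le C(t^{-1/2}+\epsilon)<\frac12$ for small $\epsilon$ and large $t$. If $u\in F^s$ and $Ru=0$, then
\[
\|u\|^2=\langle Ku,(d^s)^*u\rangle+\langle Kd^su,u\rangle\le2\|K\|\,\|u\|^2\,,
\]
so $u=0$. In degree $k$, the rank of $R$ is at most $m_k+m_{k-\ell+1}$. Hence $F^s$ has exactly this dimension in degree $k$, and $\Delta^s$ is exponentially small on it.

\medskip\noindent{\bf Step 2: injectivity.}
The operator $\Delta^s$ differs from the Hodge Laplacian by a first-order operator whose coefficients are $O(t^2)$ in $C^\infty$. By the usual elliptic estimates, each norm $\|\cdot\|_j$ is bounded on $F^s$ by a power of $t$ times the $L^2$ norm. By Lemma \ref{apriori}, $K_1$ is uniformly bounded for each $\|\cdot\|_j$.

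Suppose that $u\in F^s$ has norm one and that $v=A_su$ satisfies $\CI_tv=0$. We have $v=\Pi^1v+d^1K_1v+K_1d^1v$, and so
\[
-\CI_t\Pi^1v=\del_C\,\CI_tK_1v+\CI_tK_1A_sd^su\,.
\]
Both terms on the right are exponentially small for $|\cdot|_t$, by \eqref{small}, Lemma \ref{phi} and Step 1. By Theorem \ref{main}(C), $\Pi^1v$ is exponentially small as well. Therefore $u=d^sA_s^{-1}K_1v+O(e^{-ct})$. Pairing with $u$, and using $\|(d^s)^*u\|=O(e^{-ct})$, gives $1=O(e^{-ct})$. This contradiction proves the claim.

\medskip\noindent{\bf Step 3: optimality.}
Let $\psi=\om^{p+1}$ and $k=n+p$, and let $(\CE,D)$ be the TTY complex. In \eqref{minmax} for $\tC(s\psi)$, use the test forms $u=A_s^{-1}G\alpha$ with $\alpha\in\CE^k$. The differential of such a form is $s^{-1}\theta D\alpha$. The map that sends $\eta+\theta\xi$ to the $F^p\Om^k$ component of $\eta$ is pointwise bounded, independently of $s$. It sends $u$ to $\alpha$, and by \eqref{split} it sends closed elements to $\ker D$. Comparing with \eqref{minmax} for $\CE$ and using Lemma \ref{upper}, we get
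\[
\lambda^k_j\big(\tC(s\psi)\big)\le Cs^{-2}\lambda_j^k(\CE)\le C_j\,t^2/s^2\,.
\]
Take $j=m_k+m_{k-\ell+1}+1$. If $s\ge\sqrt{C_j}\,t$, then $F^s$ has dimension at least $j$ in degree $k$.
\end{proof}

\section{Examples}

In both examples $f$ is perfect, so the ordinary Witten Laplacian has no small positive eigenvalues. All those found below are produced by $\om$.

\begin{ex}
Give $\mathbb{CP}^n$ the Fubini-Study structure in which a line has area $\pi$. Let $f=\sum y_l|z_l|^2/\sum|z_l|^2$ with $y_0<\cdots<y_n$. The coordinate point $q_i$ has index $2i$, and its Hessian eigenvalues are the numbers $2(y_l-y_i)$ with $l\neq i$, each taken twice. The space $\CM(q_{i+p+1},q_i)$ has full measure in a coordinate $\mathbb{CP}^{p+1}$, so $\del_C(\theta q_i)=\pm\pi^{p+1}q_{i+p+1}$.

For $0\le i\le n-p-1$, the operator $D_t^*D_t$ thus has one small positive eigenvalue in degree $2i+2p+1$, and it has none in other degrees. Put $\Theta_i=\prod_{l<i}(y_i-y_l)\big/\prod_{l>i}(y_l-y_i)$. For the cone of $\om^{p+1}$, formula \eqref{EK} gives
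\[
\lambda(t)\sim(2t)^{2p+2}\,\frac{\Theta_{i+p+1}}{\Theta_i}\,e^{-2t(y_{i+p+1}-y_i)}\,.
\]
For the TTY complex the rate is the same. The power of $t$ is $2p+4$ if the degree is $n+p$, and $2p+3$ otherwise.
\end{ex}

\begin{ex}
Let $M$ be a closed oriented surface, and $\om$ the area form of $g$. Suppose that $f$ has a single local minimum $q$ and a single local maximum $r$, with Hessians $H_q$ and $H_r$. The only nonzero entry of $\del_C$ is $\del_C(\theta q)=\pm(\int_M\om)\,r$. The middle TTY operator is $d*d$ on one-forms. One checks directly that the local harmonic forms are given by
\[
e^Qu_{\theta q}=\pm\frac{*\,dQ}{\tr H_q}\,,\qquad e^Qu_r=\pm\frac{\sqrt{\det H_r}}{\pi}\;d(e^{2Q})\,.
\]
Gaussian integration gives
\[
\kappa_{\theta q}^2=\frac{\pi}{2\tr H_q\,\sqrt{\det H_q}}\,,\qquad\kappa_r^2=\frac2\pi\,|\tr H_r|\sqrt{\det H_r}\,.
\]
Also $\beta_{\theta q}=-1$ and $\beta_r=1$. For $D_t=e^{-tf}\,d*d\,e^{tf}$, the fourth-order operator $D_t^*D_t$ therefore has exactly one small positive eigenvalue, and
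\[
\lambda(t)\sim\frac{4t^4}{\pi^2}\Big(\int_M\om\Big)^2\,|\tr H_q\,\tr H_r|\,\sqrt{\det H_q\det H_r}\ e^{-2t(\max f-\min f)}\,.
\]
\end{ex}

\section{Discussion}

The TTY complex and the cone of $\om^{p+1}$ have isomorphic instanton complexes and the same exponential rates. The examples show that their prefactors differ, even in the power of $t$. In the cone case the constants $\kappa_a$ do not involve $\psi$. In the TTY case they are determined by a system of coupled oscillators built from $\om$ and the Hessian, and we do not have a closed formula for them at a general saddle point.

Zhuang \cite{Zhuang} proposes a Cheeger-M\"uller theorem for the cone complex. Theorem \ref{main}(C) supplies the comparison of metrics on the small eigenspaces that the method of \cite{BZ} calls for, in the TTY case as well. The contribution of the large eigenvalues to the analytic torsion is not treated here.

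\end{document}
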